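# Splitting, Implication and Trace Quantification Are Incomparable in Temporal Logics for Hyperproperties

Claude

*Autonomous unpublished manuscript*

**Abstract.** A temporal logic for hyperproperties can look inside a set of traces by splitting it (TeamLTL), by ranging over its subsets with intuitionistic implication (InqLTL), or by naming its members (HyperLTL, HyperQPTL). We prove that none of these mechanisms can simulate another, already on finite sets of ultimately periodic traces. This settles the two expressiveness conjectures of Bozzelli, Litak, Mittelmann and Murano, and shows that TeamLTL has no translation into HyperQPTL. The separations survive very strong extensions. Split disjunction cannot be recovered from implication, Boolean negation and arbitrary temporal operators. Noninterference cannot be expressed in TeamLTL with any supply of dependence, inclusion or other generalized atoms. A safety property with two universal trace quantifiers cannot be expressed with any temporal operators and subteam connectives. We also determine all inclusions among the logics generated by split disjunction, inquisitive disjunction, implication and Boolean negation: there are exactly eleven distinct logics. On the positive side, left-positive InqLTL turns out to be a fragment of HyperQPTL.

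## 1. Introduction

Requirements such as noninterference [GM82] compare several executions of a system. They are therefore properties of sets of traces, or *hyperproperties* [CS10]. Two families of linear-time logics specify them. HyperLTL [CFK+14] and HyperQPTL [Rab16, CFHH19] bind individual traces to variables. Team logics use no variables and evaluate each subformula on a whole set of traces, called a *team*. In TeamLTL [KMVZ18], disjunction splits the team into two parts. In InqLTL, introduced by Bozzelli, Litak, Mittelmann and Murano [BLMM26], splitting is replaced by a disjunction that keeps the team whole and by an implication that ranges over all subteams. Adding Boolean negation gives TeamLTL(∼) [Lüc20] and InqLTL(∼).

Little is known about how these logics compare. HyperLTL cannot express the team formula $\mathsf Fp$ [BMP15], and TeamLTL cannot express properties that fail to be downward closed [KMVZ18]. The logic InqLTL(∼) is strictly weaker than TeamLTL(∼), but the known witness has only uncountable models [BLMM26]. Virtema et al. [VHF+21] translate a fragment of TeamLTL into HyperQPTL and leave the full logic open. Section 4 of [BLMM26] makes two conjectures:

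1. InqLTL and TeamLTL are incomparable, and a left-positive InqLTL formula already escapes TeamLTL.
2. TeamLTL is not subsumed even by InqLTL(∼).

**Splitting and implication elsewhere.** Without time, the two mechanisms are equally expressive: propositional inquisitive logic and propositional dependence logic both define all downward closed team properties that contain the empty team [Cia09, YV16]. They differ only in whether a connective can be defined by one fixed schema [Yan17, CB19]. The conjectures ask for more, namely for formulas with no equivalent of any shape. For recent work on the first-order case, see [KC26].

**Our contribution.** We prove both conjectures, in a form that does not depend on the choice of temporal operators or atoms. We also separate both logics from trace quantification. Table 1 lists the separations. Each holds on finite teams, and hence on the trace sets of finite Kripke structures.

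| Property | Expressible in | Not expressible in | Theorem |
|---|---|---|---|
| a three-way split | TeamLTL | InqLTL(∼) with all atoms and all temporal operators | 3.1 |
| noninterference | left-positive InqLTL | TeamLTL with all atoms and all monotone temporal operators | 4.1 |
| priority | HyperLTL, prefix ∀∀ | TeamLTL(∼) with all atoms, temporal operators and subteam connectives | 6.1 |
| two pigeonhole properties | TeamLTL, respectively InqLTL | HyperQPTL | 6.2 |

*Table 1. The separations.*

From the first two rows we derive the complete inclusion order of the logics generated by the four team connectives (Theorem 5.1). The reasons for the separations differ from those suggested in [BLMM26]. Uncountable teams play no role, and the two main candidate witnesses proposed there, $\mathsf Fp\vee\mathsf Fp$ and $\mathsf G(q\to\mathsf Fp)$, are expressible in both logics. Moreover, the whole left-positive fragment, for which [BLMM26] proves model checking decidable, translates into HyperQPTL (Theorem 6.4).

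**Outline of the paper.** Section 2 defines the logics and their extensions. Section 3 shows that implication cannot replace splitting, and Section 4 shows the converse. Section 5 classifies the team logics. Section 6 compares them with trace quantification, and Section 7 concludes.

## 2. Preliminaries

Let $AP$ be a finite set that contains the propositions used below. A *trace* is an infinite word over $2^{AP}$, and a *team* is a set of traces. We write $w_{\ge i}$ for the suffix of $w$ from position $i$, and put $T_{\ge i}=\{w_{\ge i}\mid w\in T\}$.

**Team logics.** The base language is built from $\top,\bot,p,\neg p$ by $\wedge,\mathsf X,\mathsf U,\mathsf R$. Every team satisfies $\top$, only the empty team satisfies $\bot$, and $\wedge$ is classical. Furthermore:

- $T\models p$ iff $p\in w(0)$ for all $w\in T$, and $T\models\neg p$ iff $p\notin w(0)$ for all $w\in T$.
- $T\models\mathsf X\varphi$ iff $T_{\ge1}\models\varphi$.
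- $T\models\varphi\,\mathsf U\,\psi$ iff for some $i$, $T_{\ge i}\models\psi$ and $T_{\ge k}\models\varphi$ for all $k<i$.
- $T\models\varphi\,\mathsf R\,\psi$ iff for all $i$, $T_{\ge i}\models\psi$ or $T_{\ge k}\models\varphi$ for some $k<i$.

We abbreviate $\mathsf F\varphi=\top\,\mathsf U\,\varphi$ and $\mathsf G\varphi=\bot\,\mathsf R\,\varphi$. There are four optional connectives:

- *Split disjunction:* $T\models\varphi\vee\psi$ iff $T=T_1\cup T_2$ with $T_1\models\varphi$ and $T_2\models\psi$.
- *Inquisitive disjunction:* $T\models\varphi\sqcup\psi$ iff $T\models\varphi$ or $T\models\psi$.
- *Implication:* $T\models\varphi\to\psi$ iff every $S\subseteq T$ that satisfies $\varphi$ satisfies $\psi$.
- *Boolean negation:* $T\models{\sim}\varphi$ iff $T\not\models\varphi$.

For $C\subseteq\{\vee,\sqcup,\to,\sim\}$, let $\mathrm{TL}(C)$ be the base language extended by $C$. Then TeamLTL is $\mathrm{TL}(\vee)$ and InqLTL is $\mathrm{TL}(\sqcup,\to)$. In InqLTL, $\neg\xi$ abbreviates $\xi\to\bot$. An InqLTL formula is *left-positive* if, outside negations, every antecedent lies in $\mathrm{TL}(\sqcup)$.

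We use three basic facts.

- **(P1)** Formulas without $\sim$ hold in the empty team and are *downward closed*, that is, preserved under subteams. This is a routine induction.
- **(P2)** For $\xi$ in InqLTL, $T\models\neg\xi$ iff no trace of $T$ satisfies $\xi$ read as a classical LTL formula [BLMM26, Proposition 3.1].
- **(P3)** For $\varphi$ without $\sim$, both $\neg q\vee\varphi$ and $q\to\varphi$ hold in $T$ iff $\{w\in T\mid q\in w(0)\}\models\varphi$. The same holds with the roles of $q$ and $\neg q$ exchanged. This follows from (P1).

For logics $A$ and $B$, we write $A\le B$ if every formula of $A$ has an equivalent in $B$. Two formulas are *finitely equivalent* if they agree on all nonempty finite teams of ultimately periodic traces. Every such team is the trace set of a finite Kripke structure, namely a disjoint union of lassos.

**Extensions.** We allow four kinds of additional constructs, with no definability or computability restriction.

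- An *atom* is given by sets of traces $P_1,\dots,P_r$ and a family $\mathcal B$. The *profile* of $T$ is the set $\{\{j\mid w\in P_j\}\mid w\in T\}$, and the atom holds in $T$ iff this profile is in $\mathcal B$. Examples are $\top$, $\bot$, the literals, their Boolean negations, and the generalized atoms of [VHF+21], which include dependence and inclusion atoms. The profile of a union is the union of the profiles.
- A *look-ahead* is given by a class $\mathcal O$ of teams. It holds in $T$ iff $T_{\ge1}\in\mathcal O$.
- A *temporal operator* of arity $r$ is a set $O$ of infinite words over $2^{\{1,\dots,r\}}$. We have $T\models O(\varphi_1,\dots,\varphi_r)$ iff the word $i\mapsto\{j\mid T_{\ge i}\models\varphi_j\}$ is in $O$. The operator is *monotone* if $O$ is closed under enlarging letters. The connectives $\wedge,\sqcup,\mathsf X,\mathsf U,\mathsf R$ are monotone temporal operators, and $\sim$ is a non-monotone one.
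- A *subteam connective* of arity $r$ is an isomorphism-closed class $\mathcal C$ of structures $(U;\mathcal S_1,\dots,\mathcal S_r)$ with $\mathcal S_j\subseteq2^U$. We have $T\models\mathcal C(\varphi_1,\dots,\varphi_r)$ iff $(T;\mathcal S_1,\dots,\mathcal S_r)\in\mathcal C$, where $\mathcal S_j=\{S\subseteq T\mid S\models\varphi_j\}$. Examples are $\vee$ and $\to$.

These give three large logics:

- $\mathsf{Imp}^*$ is generated by all atoms, look-aheads and temporal operators, together with $\to$. It contains InqLTL(∼).
- $\mathsf{Split}^*$ is generated by all atoms and monotone temporal operators, together with $\vee$. It contains $\mathrm{TL}(\vee,\sqcup)$.
- $\mathsf{Team}^*$ is generated by all four kinds of constructs. It contains every logic above.

Given a formula $\psi$ of $\mathsf{Team}^*$, the *$\psi$-type* of a team consists of the subformulas of $\psi$ that it satisfies, together with its profile for each atom of $\psi$. There are finitely many $\psi$-types.

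**Trace quantification.** A HyperQPTL sentence is a quantifier prefix followed by an LTL formula over symbols $p_\pi$ and $z$. The variables $\pi$ range over the traces of the team. Each variable $z$ ranges over the sets of time points, and $z$ holds at the points of its set. HyperLTL is the fragment without the variables $z$. We compare these logics with team logics on nonempty teams.

We use a two-sorted presentation of HyperQPTL. The logic $\mathsf H$ has first-order variables $\pi$ for traces, first-order variables $x$ for times, and set variables $Z$ for times. Its atomic formulas are $p(\pi,x)$, $x<y$ and $x\in Z$. Every LTL formula $\alpha$ has a standard first-order translation $\alpha(\pi,x)$, and in the same way HyperQPTL translates into $\mathsf H$. Conversely, put an $\mathsf H$-sentence in prenex form and replace time variables by singleton sets. Being a singleton and the atomic formulas are LTL-definable, so the result is a HyperQPTL sentence. Thus the two logics are effectively equivalent.

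## 3. Undefinability of split disjunction

In this section we prove the second conjecture. For $j\in\{1,2,3\}$, let
$$\sigma_j=\neg p_j\wedge\mathsf G\big((\mathsf X\neg p_j)\,\mathsf U\,\neg p_j\big),\qquad\varphi_{\mathit{split}}=\sigma_1\vee\sigma_2\vee\sigma_3 .$$

**Theorem 3.1.** *The TeamLTL formula $\varphi_{\mathit{split}}$ is not finitely equivalent to any formula of $\mathsf{Imp}^*$.*

We will build a team that violates $\varphi_{\mathit{split}}$ although all its proper subteams satisfy it. The team will be so rich that its proper subteams realize every type in a suitable class. Changing one letter at time $0$ will then repair the violation without changing anything that implication can observe.

Say that $p$ *occurs* at time $i$ in a team if some trace of the team has $p$ at $i$. The formula $(\mathsf X\neg p)\,\mathsf U\,\neg p$ says that $p$ does not occur at both times $0$ and $1$. Hence $\sigma_j$ says that $p_j$ occurs neither at time $0$ nor at two consecutive times.

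**Encoding of forests.** A *port* is a positive integer not divisible by $3$. The ports $3m+1$ and $3m+2$ are *mates*. Two ports are consecutive integers iff they are mates.

A *node* is a tuple $(x_1,x_2,x_3,B)$, where the $x_j$ are ports and $B\subseteq\{1,2,3\}$. We call $x_j$ the node's port of *colour* $j$, or its *$j$-port*. This port is *blocked* if $j\in B$. We identify the node with the trace in which each $p_j$ holds at time $x_j$, also at time $0$ if $j\in B$, and nothing else holds.

Two nodes are joined by a *$j$-link* if their $j$-ports are mates. A *forest* is a finite set of nodes such that:

- **(F1)** for each $j$, distinct nodes have distinct $j$-ports;
- **(F2)** no blocked port belongs to a link;
- **(F3)** the multigraph of links is acyclic.

By (F1), each port of a node belongs to at most one link. The port is *open* if it is not blocked and belongs to no link. A forest is *good* if each of its connected components has an open port. A *closed tree* is a nonempty connected forest without open ports. A forest is *above $J$* if all its ports exceed $3J$.

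**Lemma 3.2.**

1. *Every subset of a good forest, and every proper subset of a closed tree, is a good forest.*
2. *Good forests satisfy $\varphi_{\mathit{split}}$, and closed trees do not.*

*Proof.* (1) A subset $S$ of a forest $F$ is a forest. A component of $S$ that is not a component of $F$ has a node linked to a node of $F\setminus S$. The port used by that link is open in $S$. A component of $S$ that is a component of $F$ keeps its open ports. If $F$ is a closed tree and $S\neq F$, there is no component of the second kind.

(2) A subset of a forest satisfies $\sigma_j$ iff it contains no node with a blocked $j$-port and does not contain both ends of a $j$-link.

In a good forest, root each component at a node with an open port. Give the root the colour of that port. Give every other node the colour of the link to its parent. No node receives a blocked colour. If a $j$-link joins a child to its parent, then the parent received its colour from a different one of its ports, so its colour is not $j$. Hence the nodes of colour $j$ satisfy $\sigma_j$.

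Now suppose that a closed tree with $m$ nodes is $T_1\cup T_2\cup T_3$ with $T_j\models\sigma_j$. For each node choose $j$ such that the node lies in $T_j$. Its $j$-port is neither blocked nor open, so it belongs to a link, which we assign to the node. No link is assigned to both its ends, since $T_j\models\sigma_j$. This requires $m$ links, but the tree has $m-1$. ∎

**Lemma 3.3.** *Let $F$ be a nonempty good forest above $J$. There are a closed tree $T$ and a good forest $T'$, both above $J$ and both properly containing $F$, such that $T_{\ge1}=T'_{\ge1}$.*

*Proof.* We add nodes one at a time. To *attach* a new node to an open $j$-port $x$ is to give it the mate of $x$ as its $j$-port. Since $x$ is open, no existing node has this $j$-port, so (F1) is preserved. Every port of a new node that is not used for attaching is chosen *fresh*: it exceeds $3J$, and neither it nor its mate has been used before. Fresh ports create no links.

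First we make the forest connected. Take two components and an open port in each. If the two ports have the same colour, attach to the first a new node with $B=\emptyset$, and use one of that node's fresh ports instead. The two ports now have different colours. Attach a single new node with $B=\emptyset$ to both. This merges the components without creating a cycle, and the third port of the new node is open. Repeating this step gives a connected good forest.

Next, to each open port, of colour $j$ say, attach a new node with $B=\{1,2,3\}\setminus\{j\}$. The result is a closed tree $T$. At least one node $v$ was added in this last step. Let $T'$ be obtained from $T$ by replacing the set $B$ of $v$ with $\emptyset$. Then $T'$ is a connected forest in which the fresh ports of this node are open, so $T'$ is good. The change affects only time $0$. ∎

*Proof of Theorem 3.1.* Let $\psi$ be a formula of $\mathsf{Imp}^*$. Let $\Theta_J$ be the set of $\psi$-types of good forests above $J$. These finite sets decrease as $J$ grows, so we can fix $J$ such that $\Theta_{J'}=\Theta_J$ for all $J'\ge J$.

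Write $\Theta_J=\{\tau_1,\dots,\tau_s\}$. Choose good forests $F_1,\dots,F_s$ in turn, so that $F_k$ has type $\tau_k$ and is above some $J_k\ge J$, where $3J_k$ exceeds every port of $F_1,\dots,F_{k-1}$. The choice of $J$ makes this possible. Different $F_k$ share no ports and have no links between them. So their union $F$ is a good forest above $J$. If $F$ is empty, add a node with fresh ports and $B=\emptyset$. Let $T$ and $T'$ be given by Lemma 3.3.

By Lemma 3.2(1), every proper subteam of $T$ or $T'$ is a good forest above $J$. Conversely, every $F_k$ is a proper subteam of both. Hence:

$$\text{the proper subteams of $T$ and those of $T'$ realize the same set of $\psi$-types, namely $\Theta_J$.}\tag{$*$}$$

We show by induction that $T$ and $T'$ agree on every subformula $\theta$ of $\psi$.

- *$\theta$ is an atom.* Each of $T$ and $T'$ has at least two traces, so it is the union of its proper subteams. By $(*)$, the two teams have the same profile.
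- *$\theta$ is a look-ahead.* We have $T_{\ge1}=T'_{\ge1}$.
- *$\theta=O(\theta_1,\dots,\theta_r)$.* The truth values of the $\theta_j$ agree at time $0$ by the induction hypothesis. They agree at all later times because $T_{\ge1}=T'_{\ge1}$.
- *$\theta=\theta_1\to\theta_2$.* This formula fails in a team iff the team itself, or one of its proper subteams, satisfies $\theta_1$ but not $\theta_2$. The first alternative is the same for $T$ and $T'$ by the induction hypothesis, and the second by $(*)$.

Thus $\psi$ does not distinguish $T$ from $T'$. By Lemma 3.2(2), $\varphi_{\mathit{split}}$ does. ∎

Look-aheads can test any property of the suffix team. So the splitting at time $0$ cannot be eliminated even if splitting at all later times is freely available.

## 4. Undefinability of implication

We now turn to the opposite direction. Taken literally, it is easy: we will see in Section 5 that $p\sqcup\neg p$ is not expressible in TeamLTL. However, TeamLTL is normally used together with dependence atoms or $\sqcup$, which remove this obstacle. We show that no such addition makes up for implication. Consider
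$$\begin{aligned}
\varphi_{\mathit{ni}}&=\mathsf G(a\sqcup\neg a)\to\mathsf G(o\sqcup\neg o),\\
\varphi_{\mathit{live}}&=\mathsf G(a\sqcup\neg a)\to\mathsf Fo,\\
\varphi_{\to}&=\mathsf G(a\,\mathsf U\,\neg a)\to\mathsf Fo .
\end{aligned}$$
The first formula is noninterference: traces that always agree on the input $a$ always agree on the output $o$. The second is the robust liveness property of [BLMM26]. The third lies in $\mathrm{TL}(\to)$. All three are left-positive.

**Theorem 4.1.** *None of $\varphi_{\mathit{ni}}$, $\varphi_{\mathit{live}}$ and $\varphi_\to$ is finitely equivalent to a formula of $\mathsf{Split}^*$.*

The proof adapts the dimension method of [HLSV14, HLV24] to the temporal setting. To accommodate atoms that are not downward closed, we count union-closed classes of models instead of maximal models.

Let $\mathcal T_n$ be the finite class of teams whose traces carry the letter $\emptyset$ at every position $i\ge n$. It is closed under subteams, unions and suffixes. For $T\in\mathcal T_n$ and $i\ge n$ we have $T_{\ge i}=T_{\ge n}$. Call $\mathcal K\subseteq\mathcal T_n$ *union-closed* if $S,S'\in\mathcal K$ implies $S\cup S'\in\mathcal K$. Let $c_n(\varphi)$ be the least number of union-closed classes whose union is the class of models of $\varphi$ in $\mathcal T_n$.

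**Lemma 4.2.** *For every $\varphi$ in $\mathsf{Split}^*$ there is a polynomial $f$ such that $c_n(\varphi)\le2^{f(n)}$ for all $n$.*

*Proof.* We use induction on $\varphi$, and fix optimal covers for its immediate subformulas.

If $\varphi$ is an atom, the teams with a given profile form a union-closed class. So $c_n(\varphi)$ is bounded by a constant.

Let $\varphi=\varphi_1\vee\varphi_2$. For classes $\mathcal K_1$ and $\mathcal K_2$ in the two covers, the class $\{S_1\cup S_2\mid S_1\in\mathcal K_1,\ S_2\in\mathcal K_2\}$ is union-closed. These classes together contain exactly the models of $\varphi$ in $\mathcal T_n$. Hence $c_n(\varphi)\le c_n(\varphi_1)\,c_n(\varphi_2)$.

Let $\varphi=O(\varphi_1,\dots,\varphi_r)$ with $O$ monotone, and let $T\in\mathcal T_n$ be a model of $\varphi$. Form a *record* as follows. For each $i\le n$ and each $j$ with $T_{\ge i}\models\varphi_j$, choose a class $\mathcal K_{i,j}$ from the cover of $\varphi_j$ that contains $T_{\ge i}$. For the other pairs $(i,j)$, choose nothing. Let $\mathcal K$ consist of the teams $S\in\mathcal T_n$ such that $S_{\ge i}\in\mathcal K_{i,j}$ whenever $\mathcal K_{i,j}$ was chosen.

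The class $\mathcal K$ depends only on the record and contains $T$. It is union-closed because taking suffixes commutes with union. For $S\in\mathcal K$, if $T_{\ge i}\models\varphi_j$ then $S_{\ge i}\models\varphi_j$. This holds for $i\le n$ by definition, and for $i>n$ because the suffixes no longer change. By monotonicity, $S\models\varphi$. Counting records gives
$$c_n(\varphi)\le\prod_{j=1}^r\big(c_n(\varphi_j)+1\big)^{n+1}.\qquad∎$$

*Proof of Theorem 4.1.* Let $m\ge1$. For $u=u_0\cdots u_{m-1}\in\{0,1\}^m$ and $b\in\{0,1\}$, let $w(u,b)$ be the trace in which $a$ holds at the times $2k$ with $u_k=1$, $o$ holds at time $b$, and nothing else holds.

On a team of such traces, each of the three antecedents says that all traces have the same $u$. For $\mathsf G(a\,\mathsf U\,\neg a)$ this uses the fact that $a$ never holds at an odd time. Each of the three consequents says that all traces have the same $b$. So each of the three formulas holds in such a team iff it does not contain both $w(u,0)$ and $w(u,1)$ for any $u$.

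For $h:\{0,1\}^m\to\{0,1\}$, put
$$T_h=\{w(u,h(u))\mid u\in\{0,1\}^m\}\in\mathcal T_{2m}.$$
Suppose that $\psi$ is finitely equivalent to one of the three formulas. Then $T_h\models\psi$ for every $h$, whereas $T_h\cup T_{h'}\not\models\psi$ for $h\ne h'$. So a union-closed class of models of $\psi$ contains at most one $T_h$. Therefore $c_{2m}(\psi)\ge2^{2^m}$ for all $m$. By Lemma 4.2, $\psi$ is not in $\mathsf{Split}^*$. ∎

## 5. Expressiveness landscape of the team logics

In this section we determine all inclusions among the logics $\mathrm{TL}(C)$. Two definitions of one connective from others are well known:
$$\varphi\sqcup\psi\equiv{\sim}({\sim}\varphi\wedge{\sim}\psi),\qquad\varphi\to\psi\equiv{\sim}\big(\top\vee(\varphi\wedge{\sim}\psi)\big).$$
Accordingly, let $\overline D$ be obtained from $D$ by adding $\sqcup$ if ${\sim}\in D$, and adding $\to$ if both $\sim$ and $\vee$ are in $D$. These two definitions account for every inclusion.

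**Theorem 5.1.** *For $C,D\subseteq\{\vee,\sqcup,\to,\sim\}$, the following are equivalent:*

1. *$C\subseteq\overline D$;*
2. *$\mathrm{TL}(C)\le\mathrm{TL}(D)$;*
3. *every formula of $\mathrm{TL}(C)$ is finitely equivalent to a formula of $\mathrm{TL}(D)$.*

*Proof.* Clearly (1) implies (2), and (2) implies (3). Suppose that some connective of $C$ is not in $\overline D$. We refute (3) in each case.

- *The connective is $\vee$.* Then $\mathrm{TL}(D)$ is contained in $\mathsf{Imp}^*$, and Theorem 3.1 applies.
- *The connective is $\to$.* Then $D\subseteq\{\vee,\sqcup\}$ or $D\subseteq\{\sqcup,\sim\}$. In the first case, $\mathrm{TL}(D)$ is contained in $\mathsf{Split}^*$. In the second, we push $\sim$ inward, using that $\wedge,\sqcup$ are dual, $\mathsf U,\mathsf R$ are dual, and $\mathsf X$ is self-dual. The Boolean negation of an atom is an atom, so again $\mathrm{TL}(D)\le\mathsf{Split}^*$. Apply Theorem 4.1 to $\varphi_\to$.
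- *The connective is $\sqcup$.* Then $D\subseteq\{\vee,\to\}$. Consider teams of constant traces. On these, $\mathsf X\psi$, $\varphi\,\mathsf U\,\psi$ and $\varphi\,\mathsf R\,\psi$ are all equivalent to $\psi$. The property "holds in a team iff it holds in all its singletons" is true of the literals and constants, and is preserved by $\wedge$, $\vee$ and $\to$. So every formula of $\mathrm{TL}(D)$ has this property on such teams. The formula $p\sqcup\neg p$ does not, as the team $\{\emptyset^\omega,\{p\}^\omega\}$ shows.
- *The connective is $\sim$.* Then every formula of $\mathrm{TL}(D)$ is downward closed. But ${\sim}p$ holds in $\{\emptyset^\omega,\{p\}^\omega\}$ and fails in $\{\{p\}^\omega\}$. ∎

There are thus exactly eleven distinct logics. Eight are generated by the subsets of $\{\vee,\sqcup,\to\}$ and are ordered as a Boolean cube. The other three form the chain $\mathrm{TL}(\sim)<\text{InqLTL}(\sim)<\text{TeamLTL}(\sim)$. In particular, the last inclusion is strict already on finite Kripke structures.

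**Corollary 5.2.** *Both conjectures hold. There is a left-positive InqLTL formula with no equivalent in TeamLTL, and a TeamLTL formula with no equivalent in InqLTL(∼).*

The candidates singled out in [BLMM26] cannot serve as witnesses.

**Proposition 5.3.** *We have $\mathsf G(q\to\mathsf Fp)\equiv\mathsf G(\neg q\vee\mathsf Fp)$ and $\mathsf Fp\vee\mathsf Fp\equiv\mathsf F(\neg p\to\mathsf Fp)$.*

*Proof.* The first equivalence is (P3). For the second, the left side says that there are times $i\le k$ such that every trace has $p$ at $i$ or at $k$. By (P3), the right side says that for some $i$, the traces without $p$ at $i$ all have $p$ at a common time $k\ge i$. These conditions are the same. ∎

## 6. Comparison with trace quantification

In this section we compare team logics with HyperLTL and HyperQPTL. We prove two separations and one inclusion.

### 6.1 A HyperLTL property beyond team semantics

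Consider the requirement that an execution marked as high priority ($h$) is granted a resource ($g$) before any unmarked execution:
$$\varphi_{\mathit{prio}}=\forall\pi\,\forall\pi'.\ (h_\pi\wedge\neg h_{\pi'})\to(g_\pi\,\mathsf R\,\neg g_{\pi'}).$$
Here the connectives are classical. This is a downward closed safety property, and each violation is witnessed by two traces.

**Theorem 6.1.** *No formula of $\mathsf{Team}^*$ is finitely equivalent to $\varphi_{\mathit{prio}}$. Teams of two traces suffice to show this.*

*Proof.* Let $\psi$ be in $\mathsf{Team}^*$. For $b\in\{0,1\}$ and $m\ge1$, let $v(b,m)$ be the trace in which $g$ holds at time $m$, $h$ holds at time $0$ if $b=1$, and nothing else holds. Since there are finitely many $\psi$-types, there are $m<m'$ such that $\{v(b,m)\}$ and $\{v(b,m')\}$ have the same $\psi$-type for both values of $b$. Put
$$T=\{v(1,m),\,v(0,m')\},\qquad T'=\{v(1,m'),\,v(0,m)\}.$$
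Then $T$ satisfies $\varphi_{\mathit{prio}}$ and $T'$ does not. Moreover, $T_{\ge1}=T'_{\ge1}$. The bijection $f:T\to T'$ that preserves $b$ maps each proper subteam to one of the same $\psi$-type.

We show by induction that $T$ and $T'$ agree on every subformula of $\psi$. For an atom, the profile of each team is the union of the profiles of its singletons, which $f$ preserves. Look-aheads and temporal operators are treated as in the proof of Theorem 3.1. For $\mathcal C(\theta_1,\dots,\theta_r)$, we have $S\models\theta_j$ iff $f[S]\models\theta_j$ for every $S\subseteq T$. This holds for proper $S$ by the choice of $m,m'$, and for $S=T$ by the induction hypothesis. So $f$ is an isomorphism between the two structures tested by $\mathcal C$. ∎

Thus TeamLTL(∼), which encodes third-order arithmetic [Lüc20], does not subsume even the ∀∀ fragment of HyperLTL. The first-order logic of hyperproperties contains HyperLTL [FZ17]. So no choice of atoms, temporal operators and subteam connectives yields an analogue of Kamp's theorem for that logic.

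### 6.2 Team properties beyond HyperQPTL

Consider the following formulas of TeamLTL and InqLTL, respectively:
$$\varphi_{\le}=\mathsf G(\neg q\vee\mathsf Fr)\ \vee\ \mathsf G\big(\neg p\vee\mathsf F(c\wedge\neg q)\big),\qquad\varphi_{>}=\mathsf G(q\to\mathsf Fr)\to\mathsf F(d\wedge\neg p).$$

**Theorem 6.2.** *Neither $\varphi_\le$ nor $\varphi_>$ is finitely equivalent to a HyperQPTL sentence.*

*Proof.* We follow the classical argument that perfect matchings are not definable by quantifying over sets of vertices [CE12]. For $n,m\ge1$, let $M_{n,m}$ consist of traces $w_{i,j}$ with $0\le i<n$ and $0\le j<m$. We say that $w_{i,j}$ lies in row $i$ and column $j$. In this trace:

- $d$ holds at times $0,\dots,n-1$, and $c$ holds at times $n,\dots,n+m-1$;
- $p$ holds at time $i$, $q$ at time $n+j$, and $r$ at time $n+m+i$;
- nothing else holds.

For $S\subseteq M_{n,m}$, using (P3), we have the following.

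- Each of $\mathsf G(\neg q\vee\mathsf Fr)$ and $\mathsf G(q\to\mathsf Fr)$ holds in $S$ iff $S$ has at most one trace in each column. Indeed, the traces with $q$ at time $n+j$ are those of column $j$, and they have $r$ at a common time iff they lie in one row.
- $\mathsf G(\neg p\vee\mathsf F(c\wedge\neg q))$ holds in $S$ iff $S$ contains no complete row.
- $\mathsf F(d\wedge\neg p)$ holds in $S$ iff $S$ is disjoint from some row.

A subteam that meets every row and has at most one trace in each column exists iff $n\le m$. Consequently,
$$M_{n,m}\models\varphi_\le\iff n\le m,\qquad M_{n,m}\models\varphi_>\iff n>m .$$

Now let $\Phi$ be an $\mathsf H$-sentence. We interpret $M_{n,m}$ in the infinite word $0^n1^m2^\omega$. A trace is represented by a pair of a $0$-position and a $1$-position. The time line is represented by the $0$-positions, then the $1$-positions, then a second copy of the $0$-positions, and finally the $2$-positions. So a time is a position together with a bit, and a set of times is a pair of sets of positions.

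The order of time and the relations $c,d,p,q,r$ are first-order definable in this representation, uniformly in $n$ and $m$. For instance, $r(\pi,x)$ says that $x$ is the second copy of the first component of $\pi$. Hence the language
$$\{0^n1^m2^\omega\mid n,m\ge1,\ M_{n,m}\models\Phi\}$$
is definable in monadic second-order logic. By Büchi's theorem [Büc62], it is accepted by a Büchi automaton.

Let $k$ exceed the number of states of this automaton. If $\Phi$ were finitely equivalent to $\varphi_\le$, the automaton would accept $0^k1^k2^\omega$. Pumping the block of $0$s would give an accepted word with $n>m$, a contradiction. If $\Phi$ were finitely equivalent to $\varphi_>$, we would pump the block of $1$s in $0^{k+1}1^k2^\omega$ and obtain an accepted word with $n\le m$. ∎

The theorem rules out every translation of TeamLTL into HyperQPTL, computable or not. Combining the separations gives the following.

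**Corollary 6.3.** *TeamLTL, InqLTL and HyperQPTL are pairwise incomparable, already over finite Kripke structures. The same holds with HyperLTL in place of HyperQPTL.*

### 6.3 The left-positive fragment lies inside HyperQPTL

The formula $\varphi_>$ has one implication inside an antecedent. We show that this is the only way for InqLTL to leave HyperQPTL.

Call $\top$, $\bot$, $p$ and $\neg\xi$, for $\xi$ in InqLTL, *flat formulas*. By (P2), a flat formula holds in a team iff it holds classically in each of its traces. A *basic* formula is built from flat formulas by $\wedge,\sqcup,\mathsf X,\mathsf U,\mathsf R$. A *left-basic* formula may in addition use implications $\psi\to\varphi$ with $\psi$ basic and $\varphi$ left-basic. Every left-positive formula is left-basic.

**Theorem 6.4.** *Every left-basic InqLTL formula can be effectively translated into an equivalent HyperQPTL sentence.*

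*Proof.* We replace quantification over subteams by quantification over sets of times. Related devices are the translation of left-flat formulas in [VHF+21] and the macro-paths of [BLMM26].

For an $\mathsf H$-formula $\gamma(\pi)$, possibly with parameters, let $T_\gamma$ be the set of traces of $T$ that satisfy it. By induction on the left-basic formula $\varphi$, and for all $\gamma$, we define an $\mathsf H$-formula $[\varphi](\gamma,x)$ that holds in $T$ iff $(T_\gamma)_{\ge x}\models\varphi$.

For flat $\alpha$, take $\forall\pi\,(\gamma(\pi)\Rightarrow\alpha(\pi,x))$, where $\Rightarrow$ is classical implication. For $\wedge,\sqcup,\mathsf X,\mathsf U,\mathsf R$, transcribe the semantic clause and keep $\gamma$ unchanged.

Consider $\psi\to\varphi$, where $\psi$ is built from the flat formulas $\alpha_1,\dots,\alpha_r$. Let $\bar Z=Z_1,\dots,Z_r$ be new set variables. Let $\psi^\circ(\bar Z,x)$ be the first-order translation of $\psi$ in which "$\alpha_k$ holds at $y$" is read as $y\in Z_k$. This formula is monotone in each $Z_k$. Put
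$$\gamma'(\pi)=\gamma(\pi)\wedge\bigwedge_{k=1}^r\forall y\,\big(y\in Z_k\Rightarrow\alpha_k(\pi,y)\big),$$
$$[\psi\to\varphi](\gamma,x)=\forall\bar Z\,\big(\psi^\circ(\bar Z,x)\Rightarrow[\varphi](\gamma',x)\big).$$

Suppose that $(T_\gamma)_{\ge x}\models\psi\to\varphi$, and let $\bar Z$ satisfy $\psi^\circ(\bar Z,x)$. The subteam $T_{\gamma'}$ satisfies $\alpha_k$ at every time in $Z_k$. By monotonicity, $(T_{\gamma'})_{\ge x}$ satisfies $\psi$, and therefore $\varphi$.

Conversely, suppose that $[\psi\to\varphi](\gamma,x)$ holds. Every subteam of $(T_\gamma)_{\ge x}$ has the form $S_{\ge x}$ with $S\subseteq T_\gamma$. Assume $S_{\ge x}\models\psi$, and put $Z_k=\{y\mid S_{\ge y}\models\alpha_k\}$. Then $\psi^\circ(\bar Z,x)$ holds and $S\subseteq T_{\gamma'}$. Hence $(T_{\gamma'})_{\ge x}\models\varphi$, and $S_{\ge x}\models\varphi$ by downward closure.

Finally, take $\gamma$ to be true and $x$ to be $0$, and pass from $\mathsf H$ to HyperQPTL. ∎

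This refutes the conjecture of [BLMM26] that $\mathsf G(q\to\mathsf Fp)$ is not expressible in HyperQPTL. By Theorems 6.1 and 6.2, the left-basic fragment is strictly weaker than HyperQPTL and strictly weaker than InqLTL.

HyperQPTL model checking is decidable [Rab16], so model checking is decidable for all left-basic formulas. These include the robust fairness formula $\neg\neg\mathsf{GF}p\to\mathsf{GF}p$ of [BLMM26], which is not left-positive.

## 7. Conclusion

Splitting, implication and trace variables each give expressive power that the others lack, and the differences appear on finite teams. Implication sees which types of subteams occur, but not which of them cover the team. Splitting with monotone operators yields only exponentially many union-closed classes of models, while noninterference needs doubly exponentially many. Neither mechanism can follow an individual trace from one instant to a later one while keeping the other traces in view.

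Three questions remain. Our witness for Theorem 3.1 uses $\mathsf X$, $\mathsf U$ and $\mathsf G$, and we do not know whether the fragment of TeamLTL with $\mathsf F$ as its only temporal operator is subsumed by InqLTL(∼). We also do not know whether the nesting depth of splits gives a strict hierarchy when implication and Boolean negation are free. Finally, Theorem 6.1 raises the problem of characterizing the universal HyperLTL properties that a team logic can express.
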